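\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hdr}{H_{\mathrm{dR}}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\bfo}{{\boldsymbol{\omega}}}
\newcommand{\fin}{{\mathrm{fin}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
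\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short route to $p$-adic Arakelov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G40; Secondary 11S80}
\keywords{$p$-adic Green functions, Coleman-Gross heights, determinant of cohomology, Riemann-Roch}

\begin{abstract}
We give a short proof of the main theorem of Besser's $p$-adic Arakelov theory: there is a canonical $p$-adic Green function, the intersection pairing it defines extends the height pairing of Coleman and Gross, and this pairing satisfies the Riemann-Roch and adjunction formulas. The Green function is written down from the Coleman-Gross differentials, using one bilinear relation. The Faltings volume and the Riemann-Roch formula then come from Serre duality.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of the $p$-adic Arakelov theory of Besser~\cite{Bes05}. The theorem has a local and a global half. Locally, a curve of positive genus over a $p$-adic field, with an isotropic splitting of its Hodge filtration, carries a Green function $G(P,Q)$. This function is determined up to a constant by its symmetry, its curvature and a condition on the canonical bundle, and on divisors of degree $0$ it gives the local height of Coleman and Gross~\cite{CG89}. Globally, these Green functions define an intersection pairing on an arithmetic surface and a volume on the determinant of cohomology, in the manner of Arakelov and Faltings~\cite{Ara74,Fal84}. One then has the Riemann-Roch formula
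\[
  \chi(\LL)-\chi(\OO)=\tfrac12\,\LL\cdot(\LL-\bfo)
\]
and an adjunction formula. These are Theorems 5.10 and 7.3, Proposition 6.1 and Theorems 10.6 and 10.4 of~\cite{Bes05}. We prove all of them, as Theorem~\ref{green}, Proposition~\ref{volume} and Theorems~\ref{RR} and~\ref{adj}, with no assumption on the reduction of the curve.

Besser starts from an existence theorem for metrics of prescribed curvature, and must then identify the function it produces. He treats principal divisors through norms of metrics along finite covers. He reaches the Coleman-Gross pairing through a reciprocity law for the double index. He obtains the volume by comparing curvatures with the theta divisor, and the global formulas from a theory of degrees over finite algebras. The other constructions of such Green functions known to us work on the Jacobian. They are due to Colmez~\cite{Col98} and to Besser, M\"uller and Srinivasan~\cite{BMS}, who build on the same existence theorem.

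None of these steps is needed here. We start from the Coleman-Gross differential $\omega_{y-a}(x)$, which has poles at $y$ and at a base point $a$, and let $y$ vary. Isotropy of the splitting makes the form
\[
  \omega_{y-a}(x)+\omega_{x-a}(y)
\]
closed, and the computation that shows this also gives the curvature of its primitive $h$. The Green function is $h(x,y)+u(x)+u(y)$ for an explicit $u$. It agrees with the Coleman-Gross pairing by construction, and this takes care of principal divisors too. The volume is shown to be well defined by a sign argument with Serre duality. Riemann-Roch follows from duality as it does on an algebraic surface, and adjunction is its special case $\LL=\OO(-E)$.

Several of the ideas are borrowed. Differentiating a family of forms of the third kind, and the uniqueness argument for $G$, are from~\cite{Bes05}. So is the observation that the Coleman-Gross pairing determines the values of $G$ (Proposition 7.4 there). Besser mentions that one could take this as a definition, but sets it aside as cumbersome. What makes it easy is the two-variable statement, Proposition~\ref{primitive} below. The curvature of $h$ on the diagonal was deduced from Besser's theorem in~\cite[Section 3]{BB15}, and we argue in the opposite direction. The relation between isotropic splittings and symmetric bidifferentials is classical; see~\cite{Fay73} for the complex theory and~\cite{Loo25} for an algebraic account. Deriving Riemann-Roch from a second difference and duality is standard for surfaces~\cite[Chapter I]{Bea96}. For the determinant of cohomology it is the point of view of Moret-Bailly and Deligne~\cite{MB85,Del87}, and our construction of the volume is in the same spirit.

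From~\cite{Bes05} we use only the definitions and the language of Coleman functions in which the theorem is stated. Its results on the double index and on the work of Colmez are neither used nor reproved.

\section{Review of Coleman functions and metrized line bundles}\label{sec:review}

Until Section~\ref{sec:fields} all varieties are smooth and connected over $k=\overline{\Q}_p$, and open sets are Zariski open and non-empty. We fix a branch of the logarithm. Since $\log(-1)=0$, the sign of an isomorphism of lines will never matter.

We use Vologodsky's integration theory~\cite[Theorem B]{Vol03}, in the formalism of~\cite{Bes02} (see also the review in~\cite[Section 2]{Bes05}). It provides Zariski sheaves of \emph{Coleman functions} and \emph{Coleman forms} with the following properties.
\begin{enumerate}
\item They are locally analytic. They include the regular functions and forms and the function $\log$ on $\mathbb{G}_m$, and they are stable under sums, products, $\dd$ and pullback.
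\item A closed Coleman $1$-form has a Coleman primitive, unique up to a constant.
\item If the variety and the branch are defined over a finite extension $K$ of $\Q_p$, then $\Gal(k/K)$ acts on Coleman functions by $f^\sigma=\sigma f\sigma^{-1}$, with finite orbits.
\end{enumerate}

Call a Coleman function $f$ a \emph{potential} if every point has an affine neighborhood $V$ on which
\[
  \dd f=\alpha_0+\sum_j H_j\alpha_j\;,
\]
where the $H_j$ are Coleman functions and the forms $\alpha_j$ and $\dd H_j$ are regular. Its curvature on $V$ is
\[
  \db\dd f=\sum_j[\dd H_j]\otimes\alpha_j\in \hdr^1(V)\otimes\Omega^1(V)\;.
\]
This does not depend on the expression, and it vanishes exactly when $\dd f$ is regular. Indeed, one may arrange that the classes $[\dd H_j]$ are independent, and then $1$ and the $H_j$ are independent over the rational functions, as one sees by differentiating a shortest relation. On a proper variety $Y$ we say that $f$ has curvature $\alpha\in\hdr^1(Y)\otimes\Omega^1(Y)$ if $\alpha$ restricts to $\db\dd f$. Restriction to an open set is injective on $\hdr^1$ and on $\Omega^1$, so this can be checked on a single $V$.

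\begin{definition}
A \emph{log function} on a line bundle $\LL$ is a function on its non-zero vectors such that $\log_\LL(cw)=\log c+\log_\LL(w)$ for $c\in k^\times$, and such that $\log_\LL(s)$ is a potential for every local generator $s$. Its \emph{curvature} is that of $\log_\LL(s)$, which is independent of $s$. The bundle is then said to be \emph{metrized}.
\end{definition}

This is Definition 4.1 of~\cite{Bes05} read in local trivializations. Log functions pass to tensor products, duals and pullbacks, and curvatures behave accordingly. Adding a constant to a log function is called \emph{scaling}.

We call a function $\gamma$ \emph{logarithmic along} a divisor $D$ if $\gamma-\log e$ extends to a potential for each local equation $e$ of $D$. If $s$ is a non-zero rational section of a metrized bundle $\LL$, then $\log_\LL(s)$ is logarithmic along $\Div s$. Conversely, a function logarithmic along $D$ is $\log_{\OO(D)}(1)$ for a unique log function on $\OO(D)$.

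\section{The differentials of Coleman and Gross in two variables}\label{sec:cg}

Let $X$ be a complete curve of genus $g\ge1$. We write $(x,y)$ for a point of $X\times X$, $\pi_1,\pi_2$ for the projections and $\Delta$ for the diagonal. The cup product of two forms of the second kind is
\begin{equation}\label{cup}
  [\alpha]\cup[\beta]=\sum_{P}\Res_P\Bigl(\beta\int\alpha\Bigr),
\end{equation}
where $\int\alpha$ is a formal primitive at $P$. Fix an isotropic complement $W$ to $\Omega^1(X)$ in $\hdr^1(X)$; see Remark~\ref{isotropy} on the isotropy. Choose a basis $\omega_1,\dots,\omega_g$ of $\Omega^1(X)$, let $\bo_i\in W$ satisfy $\bo_i\cup\omega_j=\delta_{ij}$, and put
\begin{gather*}
  \mu=\frac1g\sum_i\bo_i\otimes\omega_i\;,\qquad
  \Phi_0=-\sum_i(\pi_1^*\bo_i\otimes\pi_2^*\omega_i+\pi_2^*\bo_i\otimes\pi_1^*\omega_i)\;,\\
  \Phi=\pi_1^*\mu+\pi_2^*\mu+\Phi_0\;.
\end{gather*}

We recall the definition of the Coleman-Gross pairing. Let $J^\natural$ be the universal vectorial extension of the Jacobian. By~\cite[Chapter I]{MM74} it classifies line bundles with connection on $X$. Thus a \v Cech cocycle $(\alpha_j,f_{jl})$ on $X\times T$, made of relative $1$-forms and units with $\alpha_j-\alpha_l=\dd_x\log f_{jl}$, gives a morphism $T\to J^\natural$, additively and functorially in $T$. Moreover $\Lie J^\natural=\hdr^1(X)$, a de Rham cocycle $(\beta_j,q_{jl})$ corresponding to $(\varepsilon\beta_j,1+\varepsilon q_{jl})$ over $k[\varepsilon]/(\varepsilon^2)$.

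A form $\xi$ of the third kind, whose residue divisor has local equations $e_j$, defines the point $(\xi-\dd\log e_j,\,e_l/e_j)$ of $J^\natural$. Let $\Psi(\xi)\in\hdr^1(X)$ be its image under the logarithm of $J^\natural$, that is, under the unique locally analytic homomorphism $J^\natural(k)\to\Lie J^\natural$ whose differential at $0$ is the identity. The map $\Psi$ is additive, kills the forms $\dd\log f$, and is the identity on $\Omega^1(X)$~\cite[Section 2]{CG89}.

\begin{definition}
For a divisor $D$ of degree $0$, let $\omega_D$ be the unique form of the third kind with residue divisor $D$ and $\Psi(\omega_D)\in W$. The \emph{Coleman-Gross pairing} of $D$ with a disjoint divisor $E$ of degree $0$ is $\int_E\omega_D$.
\end{definition}

Clearly $\omega_D$ is additive in $D$, and $\omega_{\Div f}=\dd\log f$. Now fix a point $a\in X$.

\begin{lemma}\label{family}
Let $V\subset X$ be an affine open set. There is a rational relative $1$-form $\Pi=\Pi_y(x)$ on $X\times V$ over $V$ such that $\Pi-\dd_x\log e$ is regular for each local equation $e$ of $\Delta-a\times X$ there. The map $y\mapsto\Psi(\Pi_y)$ is a Coleman function on $V$ with regular differential. For any vector field $\partial_y$ on $V$ the forms $\partial_y\Pi_y$ are of the second kind, and
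\[
  \partial_y\Psi(\Pi_y)=[\partial_y\Pi_y]\;.
\]
\end{lemma}

\begin{proof}
Choose local equations $e_j$ on a covering of $X\times V$. The cocycle $\dd_x\log(e_l/e_j)$ has a class in $H^1(X,\Omega^1)\otimes\OO(V)=\OO(V)$. Up to sign, the value of this class at $y$ is $\deg(y-a)=0$. So the cocycle is a coboundary $\alpha_j-\alpha_l$, and we take $\Pi=\alpha_j+\dd_x\log e_j$.

The cocycle $(\alpha_j,e_l/e_j)$ defines a morphism $\rho:V\to J^\natural$, which sends $y$ to the point given by $\Pi_y$. Let $\varphi$ be the tautological invariant form on $J^\natural$, with values in $\Lie J^\natural$, and let $I$ be its Coleman primitive with $I(0)=0$. The Coleman function $I(b+c)-I(b)-I(c)$ has differential $0$, so it vanishes, and $I$ is the logarithm. Hence $\Psi(\Pi_y)=I(\rho(y))$ is a Coleman function with differential $\rho^*\varphi$.

To evaluate $\rho^*\varphi$ on $\partial_y$, restrict the cocycle to the corresponding point of $V$ with values in $k[\varepsilon]/(\varepsilon^2)$ and subtract its value at $\varepsilon=0$. With $q_j=\partial_ye_j/e_j$, the resulting de Rham cocycle is
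\[
  (\partial_y\alpha_j,\;q_l-q_j)=(\partial_y\Pi-\dd_xq_j,\;q_l-q_j)\;.
\]
This says that $\partial_y\Pi_y$ is of the second kind and has the required class.
\end{proof}

\begin{proposition}\label{primitive}
There is a symmetric function $h(x,y)$, logarithmic along $\Delta-a\times X-X\times a$ and with curvature $\Phi_0$, such that $\dd_xh=\omega_{y-a}(x)$.
\end{proposition}

\begin{proof}
Take any $V$ and $\Pi$ as in the lemma, and write $\Psi(\Pi_y)\equiv\sum H_i(y)\omega_i$ modulo $W$. The $H_i$ are Coleman functions on $V$ with regular differentials, and
\begin{equation}\label{normalized}
  \omega_{y-a}=\Pi_y-\sum_iH_i(y)\,\omega_i\qquad(y\in V).
\end{equation}
Choose an open set $V_0\subset V$ with a regular function $z$ such that $\dd z$ vanishes nowhere. For a form $\eta$ write $\eta(P)=(\eta/\dd z)(P)$, and let $\partial_y=\partial/\partial z(y)$. For $y\in V_0$ put
\begin{equation}\label{defB}
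  B_y=\partial_y\,\omega_{y-a}=\partial_y\Pi_y-\sum_i\partial_yH_i(y)\,\omega_i\;.
\end{equation}
By the lemma, $[B_y]$ is the derivative of the $W$-component of $\Psi(\Pi_y)$, so it lies in $W$. By the local description of $\Pi$, the only pole of $B_y$ is at $y$, with principal part $\dd z/(z-z(y))^2$. For distinct $P,Q\in V_0$, formula \eqref{cup} therefore gives
\begin{equation}\label{bilinear}
  [B_P]\cup\omega_i=-\omega_i(P)\;,\qquad [B_P]\cup[B_Q]=B_P(Q)-B_Q(P)\;.
\end{equation}
Since the classes lie in $W$, which is isotropic, we conclude that
\begin{equation}\label{symmetry}
  [B_P]=-\sum_i\omega_i(P)\,\bo_i\;,\qquad B_P(Q)=B_Q(P)\;.
\end{equation}

Now evaluate \eqref{defB} at $x=P$ and multiply by $\dd z(y)$. By the symmetry just proved, the left side becomes the form $B_P$ in the variable $y$. So
\[
  B_P=\dd R-\sum_i\omega_i(P)\,\dd H_i\;,
\]
where $R$ is the rational function $y\mapsto\Pi_y(P)$. Compare this with the first formula in \eqref{symmetry}. The vectors $(\omega_i(P))_i$ span $k^g$ as $P$ varies, so
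\begin{equation}\label{classes}
  [\dd H_i]=\bo_i|_V\;.
\end{equation}

Put $\theta=\omega_{y-a}(x)+\omega_{x-a}(y)$. By \eqref{normalized} with $V=X-a$, this is a Coleman form on $(X-a)^2-\Delta$. The equation $B_P(Q)=B_Q(P)$ says that it is closed over $V_0\times V_0$, hence everywhere by continuity. Let $h$ be a primitive. The function $h(x,y)-h(y,x)$ is constant and antisymmetric, so it is $0$.

Finally, any point of $X\times X$ lies in $V\times V$ for some affine $V$. If $e$ is an equation of $\Delta-a\times X-X\times a$ near that point, then \eqref{normalized} gives
\[
  \theta-\dd\log e=(\text{a regular form})-\sum_i\bigl(H_i(y)\omega_i(x)+H_i(x)\omega_i(y)\bigr).
\]
The right side is a closed Coleman form on a whole neighborhood of the point. One of its primitives extends $h-\log e$. This primitive is a potential, and its curvature is $\Phi_0$ by \eqref{classes}.
\end{proof}

\section{The Green function}\label{sec:green}

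Suppose that $G$ is symmetric and logarithmic along $\Delta$, so that $G=\log_{\OO(\Delta)}(1)$ for a symmetric log function on $\OO(\Delta)$. For $D=\sum n_jP_j$ put $G_D=\sum n_jG(P_j,\cdot)$, and metrize $\OO(D)$ by $\log_{\OO(D)}(1)=G_D$. The canonical bundle $\bfo=\Delta^*\OO(-\Delta)$ is metrized by pullback.

\begin{definition}
A metrized line bundle $\LL$ on $X$ is \emph{admissible} if, for each non-zero rational section $s$, the function $\log_\LL(s)-G_{\Div s}$ is constant. We denote the constant by $\iota(s)$.
\end{definition}

\begin{theorem}\label{green}
Up to a constant, there is exactly one symmetric log function on $\OO(\Delta)$ which has curvature $\Phi$ and makes $\bfo$ admissible. Its Green function $G=\log_{\OO(\Delta)}(1)$ satisfies $\dd G_D=\omega_D$ for all divisors $D$ of degree $0$.
\end{theorem}

\begin{proof}
Fix a non-zero rational $1$-form $\xi$, with divisor $Z=\sum n_jP_j$. Choose $a$ outside $Z$ and let $h$ be as in Proposition~\ref{primitive}. It defines a log function on $\OO(\Delta-a\times X-X\times a)$. The restriction of this bundle to the diagonal is $\bfo^{-1}(-2a)$; let $r$ be the log of its rational section $\xi^{-1}$. Then $r$ is logarithmic along $-Z-2a$, with curvature $\Delta^*\Phi_0=-2g\mu$. The function $h_Z=\sum n_jh(P_j,\cdot)$ is logarithmic along $Z-(2g-2)a$, with curvature $0$. Put
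\begin{equation}\label{formula}
  u=-\frac{r+h_Z}{2g}\;,\qquad G(x,y)=h(x,y)+u(x)+u(y)\;.
\end{equation}
Then $u$ is logarithmic along $a$ with curvature $\mu$. So $G$ is symmetric and logarithmic along $\Delta$, with curvature $\Phi$.

We have $\dd_xG=\omega_{y-a}(x)+\dd u(x)$ for $y\ne a$, and also for $y=a$ by continuity. Summing over the points of a divisor $D$ of degree $0$ gives $\dd G_D=\omega_D$. In particular $G_{\Div f}-\log f$ is constant for every non-zero rational function $f$, so admissibility can be tested on one section. For the section $\xi$ of $\bfo$ we find
\[
  \log_\bfo(\xi)=-r-2u=h_Z+(2g-2)u=G_Z-\sum_jn_ju(P_j)\;.
\]
Thus $\bfo$ is admissible.

The difference of two solutions is a symmetric potential on $X\times X$ with curvature $0$. Its differential is a regular symmetric form, so it equals $\pi_1^*\phi+\pi_2^*\phi$ with $\phi\in\Omega^1(X)$. The difference is therefore $w(x)+w(y)$ with $\dd w=\phi$. Adding it to $G$ changes $\log_\bfo(\xi)-G_Z$ by $-2gw$ plus a constant, so $w$ is constant.
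\end{proof}

\begin{remark}\label{isotropy}
In~\cite{Bes05} the isotropy of $W$ is made explicit only in Section 7, but it is necessary for the existence of $G$. Indeed, let $W$ be any complement, and let $G$ be symmetric and logarithmic along $\Delta$ with curvature $\Phi$. Locally $\dd_xG$ is the sum of $\dd_x\log e$, a regular form, a form independent of $y$ and $-\sum H_i(y)\omega_i(x)$, where $e$ is an equation of $\Delta$ and $[\dd H_i]=\bo_i$. So the forms $B_y=\partial_y\dd_xG$ have the same poles as before, and $B_P(Q)=B_Q(P)$. Reading $B_P$ in the variable $y$ gives $[B_P]=-\sum\omega_i(P)\bo_i$. These classes span $W$, and they are mutually orthogonal by \eqref{bilinear}.
\end{remark}

\section{The Faltings volume and Serre duality}\label{sec:volume}

Fix $G$ as in Theorem~\ref{green}. The bundles $\OO(D)$ are admissible, as are tensor products and duals of admissible bundles. For an admissible $\LL$ put
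\[
  \lambda(\LL)=\det H^0(X,\LL)\otimes\det H^1(X,\LL)^{-1},\quad
  \chi_0(\LL)=\deg\LL+1-g,\quad \LL'=\bfo\otimes\LL^{-1}.
\]
For a point $P$, the exact sequence
\begin{equation}\label{five}
  0\to H^0(\LL(-P))\to H^0(\LL)\to\LL|_P\to H^1(\LL(-P))\to H^1(\LL)\to0
\end{equation}
gives an isomorphism
\begin{equation}\label{point}
  \lambda(\LL)\cong\lambda(\LL(-P))\otimes\LL|_P\;.
\end{equation}
We need two remarks on it.

First, let $E=Q_1+\dots+Q_m$ be a sum of distinct points. Removing them one at a time gives, up to sign, the isomorphism
\[
  \lambda(\LL)\otimes\lambda(\LL(-E))^{-1}\cong\det H^0(\LL|_E)=\bigotimes_j\LL|_{Q_j}\;.
\]
Here the $j$th factor arises as the fiber of $\LL(-Q_1-\dots-Q_{j-1})$. The log functions on these fibers assign to $w_1\otimes\dots\otimes w_m$ the value
\begin{equation}\label{points}
  \sum_j\log_\LL(w_j)-\sum_{i<j}G(Q_i,Q_j)\;,
\end{equation}
which does not depend on the order of the points.

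Second, Serre duality identifies both $\lambda(\LL)$ and $\lambda(\LL')$ with $\det H^0(\LL)\otimes\det H^0(\LL')$. Classes in $H^1$ are represented by principal parts, and the duality is the sum of residues. Hence \eqref{five} is dual to the same sequence for $\LL'(P)$, the middle terms being paired by
\begin{equation}\label{residue}
  \LL|_P\otimes\LL'(P)|_P=\bfo(P)|_P\xrightarrow{\ \Res\ }k\;.
\end{equation}
So Serre duality and \eqref{residue} carry \eqref{point} for $\LL$ into \eqref{point} for $\LL'(P)$, up to sign. The map \eqref{residue} is an isometry, because up to sign it is the pairing between the fibers of $\OO(-\Delta)$ and $\OO(\Delta)$ at $(P,P)$.

\begin{proposition}\label{volume}
One can put a log function on $\lambda(\LL)$, for every admissible $\LL$, in such a way that
\begin{enumerate}
\item isometries of bundles induce isometries of the lines $\lambda(\LL)$;
\item scaling $\LL$ by $c$ scales $\lambda(\LL)$ by $\chi_0(\LL)c$;
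\item the isomorphisms \eqref{point} are isometries.
\end{enumerate}
These log functions are unique up to one common constant. They make Serre duality $\lambda(\LL)\cong\lambda(\LL')$ an isometry.
\end{proposition}

\begin{proof}
Choose a log function on $\lambda(\OO)$. Condition (3) then prescribes one on each $\lambda(\OO(D))$, by adding and removing points. The order of these steps is immaterial, by \eqref{points} with $m=2$. A non-zero rational section $s$ of $\LL$ identifies $\LL$ with $\OO(\Div s)$ scaled by $\iota(s)$. So (1) and (2) prescribe a log function $\Lambda_{\LL,s}$ on $\lambda(\LL)$, namely that of $\lambda(\OO(\Div s))$ plus $\chi_0(\LL)\iota(s)$. This proves uniqueness. The functions $\Lambda_{\LL,s}$ satisfy (1)--(3) as long as the section is carried along. For (3), note that $\iota(s)$ is the same for $\LL$ and $\LL(-P)$, and that $\chi_0(\LL)=\chi_0(\LL(-P))+1$.

For non-zero rational sections $s$ of $\LL$ and $s'$ of $\LL'$, use Serre duality to form the constant
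\[
  C(\LL,s,s')=\Lambda_{\LL,s}-\Lambda_{\LL',s'}\;.
\]
It is unchanged by isometries. It is unchanged by scaling $\LL$, since $\LL'$ is then scaled by the opposite constant and $\chi_0(\LL')=-\chi_0(\LL)$. By the second remark above, it is also unchanged when $\LL$ and $\LL'$ are replaced by $\LL(-P)$ and $\LL'(P)$. These operations connect $(\LL,s,s')$ with $(\OO,1,ss')$, so $C$ depends only on the differential $ss'$. But exchanging $(\LL,s)$ with $(\LL',s')$ preserves $ss'$ and changes the sign of $C$. Hence $C=0$. This shows both that $\Lambda_{\LL,s}$ is independent of $s$ and that Serre duality is an isometry.
\end{proof}

\section{Fields of definition}\label{sec:fields}

Suppose that $X$, $W$ and the branch of the logarithm are defined over a finite extension $K$ of $\Q_p$. By the uniqueness in Theorem~\ref{green}, the finitely many conjugates of $G$ over $K$ differ from $G$ by constants. Their average is a Green function which is \emph{defined over $K$}, that is, Galois equivariant. We fix one with this property. For disjoint $K$-rational divisors $D=\sum n_iP_i$ and $E=\sum m_jQ_j$ we then have
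\[
  G(D,E):=\sum_{i,j} n_im_jG(P_i,Q_j)\in K\;.
\]
We also choose the log function on $\lambda(\OO)$ to be defined over $K$. By the uniqueness in Proposition~\ref{volume}, the log function on $\lambda(\LL)$ is then defined over $K$ whenever the metrized bundle $\LL$ is.

\section{The intersection pairing as a second difference}\label{sec:pairing}

Let $F$ be a number field and $\ell:\mathbb{A}_F^\times/F^\times\to\Q_p$ a continuous character, ramified at the places above $p$. For a finite place $v\nmid p$ with uniformizer $\varpi_v$ we have $\ell_v=\ell_v(\varpi_v)\ord_v$. For $v\mid p$ we have $\ell_v=t_v\circ\log_v$, where $\log_v$ is a branch of the logarithm on $F_v$ and $t_v:F_v\to\Q_p$ is linear. The archimedean components vanish, so there is a product formula
\begin{equation}\label{product}
  \sum_{v\nmid p}\ell_v(\varpi_v)\ord_v(c)+\sum_{v\mid p}t_v(\log_vc)=0\qquad(c\in F^\times).
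\end{equation}

Let $\XX$ be a regular curve, proper and flat over $\OO_F$, whose generic fiber is geometrically connected of genus $g\ge1$. For each $v\mid p$ fix an isotropic complement $W_v$ and a Green function $G_v$ on $X_v=\XX\otimes F_v$, both defined over $F_v$. A subscript $F$ denotes restriction to the generic fiber.

\begin{definition}
An \emph{Arakelov divisor} is a formal sum $D=D_\fin+\sum_{v\mid p}a_vX_v$, where $D_\fin$ is a divisor on $\XX$ and $a_v\in F_v$. If $E=E_\fin+\sum b_vX_v$ is a second one, with $D_F$ and $E_F$ disjoint, put
\[
  D\cdot E=\sum_{v\nmid p}\ell_v(\varpi_v)\langle D_\fin,E_\fin\rangle_v
  +\sum_{v\mid p}t_v\bigl(G_v(D_F,E_F)+a_v\deg E_F+b_v\deg D_F\bigr),
\]
where $\langle\ ,\ \rangle_v$ is the usual intersection number above $v$.
\end{definition}

Suppose that $D_F$ and $E_F$ have degree $0$ and that $D_\fin$ is orthogonal to the vertical curves, as one can arrange using rational coefficients. Then the terms of this sum are the local heights of~\cite{CG89}. This holds by definition for $v\nmid p$ and by Theorem~\ref{green} for $v\mid p$. So the pairing extends the Coleman-Gross height pairing.

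An \emph{Arakelov line bundle} is a line bundle on $\XX$ with an admissible log function, defined over $F_v$, on each $X_v$. One example is the relative dualizing sheaf $\bfo$. Another is $\OO(D)$, which is $\OO(D_\fin)$ scaled by $a_v$ at $v$. A non-zero rational section $s$ of an Arakelov line bundle $\LL$ has the Arakelov divisor $(s)=\Div s+\sum\iota_v(s)X_v$, and it gives an isometry $\OO((s))\cong\LL$.

For a rational function $f$, the term at $v$ in $(f)\cdot E$ is $\ell_v(f(E_F))$. For $v\nmid p$ this is the standard formula $\langle\Div f,E_\fin\rangle_v=\ord_vf(E_F)$, and for $v\mid p$ it is the definition of $\iota_v(f)$. So $(f)\cdot E=0$ by \eqref{product}. Since rational sections can be chosen to avoid finitely many prime divisors, we get a symmetric bilinear pairing $\LL\cdot\MM$ on isometry classes of Arakelov line bundles. We write these classes additively inside the pairing.

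\begin{definition}
Let $N$ be an invertible $\OO_F$-module with an $F_v$-valued log function on $N\otimes F_v$ for each $v\mid p$. Its \emph{degree} is
\[
  \deg N=\sum_{v\nmid p}\ell_v(\varpi_v)\ord_v(s)+\sum_{v\mid p}t_v(\log_vs)\;,\qquad 0\ne s\in N\otimes F\;.
\]
For an Arakelov line bundle $\LL$, metrize $\lambda(\LL)=\det R\Gamma(\XX,\LL)$ by Proposition~\ref{volume} and put $\chi(\LL)=\deg\lambda(\LL)$.
\end{definition}

The degree is additive, and it is independent of $s$ by \eqref{product}. The determinant is that of Knudsen and Mumford~\cite{KM76}, and we use two of its properties. It is multiplicative in short exact sequences. An injection of coherent sheaves $\mathcal{F}\to\mathcal{G}$ with finite cokernel induces a section of $\lambda(\mathcal{G})\otimes\lambda(\mathcal{F})^{-1}$, whose order at $v$ is the length of the cokernel over $\OO_{F,v}$.

\begin{proposition}\label{difference}
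For all Arakelov line bundles $\LL$, $\MM$ and $\NN$,
\[
  \chi(\LL)-\chi(\LL\otimes\MM^{-1})-\chi(\LL\otimes\NN^{-1})+\chi(\LL\otimes\MM^{-1}\otimes\NN^{-1})=\MM\cdot\NN\;.
\]
\end{proposition}

\begin{proof}
For a fixed $\NN$, the bundles $\MM$ for which the identity holds for all $\LL$ form a group, by telescoping. The same is true with $\MM$ and $\NN$ exchanged. We can write $\MM=\OO(D)$ and $\NN=\OO(E)$ where $D_\fin$ and $E_\fin$ have no common component. So there are only two cases to consider.

If $D=cX_v$, then $\chi(\LL)-\chi(\LL(-D))=t_v(c)\chi_0(\LL_F)$ by part (2) of Proposition~\ref{volume}. The left side of the identity is therefore $t_v(c)\deg\NN_F$, as required.

If $D$ and $E$ are distinct prime divisors, horizontal or vertical, the left side is the degree of $\lambda(\LL|_E)\otimes\lambda(\LL(-D)|_E)^{-1}$. At $v\mid p$ both factors are metrized by \eqref{points}, where the $Q_j$ are the geometric points of $E$ on $X_v$; there are none if $E$ is vertical. The injection $\LL(-D)|_E\to\LL|_E$ has cokernel $\LL|_{D\cap E}$, so it induces a section $s$ with $\ord_v(s)=\langle D,E\rangle_v$. At $v\mid p$ it raises the log of a vector at $Q_j$ by $G_v(D_F,Q_j)$, while the second sum in \eqref{points} is the same for both factors. Hence $\log_vs=G_v(D_F,E_F)$, and the degree is $D\cdot E$.
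\end{proof}

\section{The Riemann-Roch theorem and the adjunction formula}\label{sec:theorems}

\begin{theorem}\label{RR}
Every Arakelov line bundle $\LL$ on $\XX$ satisfies
\[
  \chi(\LL)-\chi(\OO_\XX)=\tfrac12\,\LL\cdot(\LL-\bfo)\;.
\]
\end{theorem}

\begin{proof}
Put $\LL'=\bfo\otimes\LL^{-1}$. Grothendieck duality~\cite{Har66} gives
\[
  R\Gamma(\XX,\LL')\cong R\Hom(R\Gamma(\XX,\LL),\OO_F)[-1]\;,
\]
and hence an isomorphism $\lambda(\LL')\cong\lambda(\LL)$ which is Serre duality on the generic fiber. It is an isometry by Proposition~\ref{volume}. So $\chi(\LL')=\chi(\LL)$, and in particular $\chi(\bfo)=\chi(\OO_\XX)$. Proposition~\ref{difference}, applied to the bundles $\bfo$, $\LL$ and $\LL'$, now gives
\[
  \LL\cdot(\bfo-\LL)=\chi(\bfo)-\chi(\LL')-\chi(\LL)+\chi(\OO_\XX)=2\chi(\OO_\XX)-2\chi(\LL)\;.\qedhere
\]
\end{proof}

Let $E=\Spec A$ be an integral horizontal curve on $\XX$, and let $\mathfrak{d}$ be the discriminant ideal of $A$ over $\OO_F$. For each $v\mid p$ let $Q_1,\dots,Q_m$ be the geometric points of $E$ on $X_v$. Put
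\[
  d(E)=\sum_{v\nmid p}\ell_v(\varpi_v)\ord_v(\mathfrak{d})\;,\qquad
  d_\infty(E,\XX)=\sum_{v\mid p}t_v\Bigl(\sum_{i\ne j}G_v(Q_i,Q_j)\Bigr).
\]
These are the discriminants of~\cite[Section 10]{Bes05}, where $t_v$ is left implicit. There $d(E)$ is defined as the degree of $\det A^*\otimes(\det A)^{-1}$, with the trace dual $A^*$ metrized so that the inclusion $A\subset A^*$ preserves logs. This gives the same number, because $A^*/A$ has length $\ord_v(\mathfrak{d})$ at $v$.

\begin{theorem}\label{adj}
With this notation, $\bfo\cdot E+E\cdot E=d(E)+d_\infty(E,\XX)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{RR} for $\OO(-E)$, the left side is $-2$ times the degree of
\[
  \lambda(\OO_\XX)\otimes\lambda(\OO(-E))^{-1}=\det A\;.
\]
Take a basis $b_1,\dots,b_m$ of $A\otimes F$ over $F$. Put $s=b_1\wedge\dots\wedge b_m$ and
\[
  \delta=\det(\tr b_ib_j)=\det(b_i(Q_j))^2\in F^\times.
\]
For $v\nmid p$ we have $2\ord_v(s)=\ord_v(\delta)-\ord_v(\mathfrak{d})$. For $v\mid p$, formula \eqref{points} gives $2\log_vs=\log_v\delta-\sum_{i\ne j}G_v(Q_i,Q_j)$. When we sum over $v$, the contribution of $\delta$ vanishes by \eqref{product}. Hence $2\deg\det A=-d(E)-d_\infty(E,\XX)$.
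\end{proof}

\end{document}
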